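\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\begin{document}

\title{A Short Proof of the Max-R\'enyi Representation of Convex Information Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{bordoli2025} show that an information cost is Blackwell monotone, mixture convex, sub-additive, and identity additive exactly when it is a maximum of integrals of R\'enyi divergences. Their proof relies on a theorem about Blackwell dominance in large samples, which comes from the theory of preordered semirings. This paper gives a short, self-contained proof for every finite state space and all bounded experiments. Under mixture convexity, it is enough to garble one large sample into distributions that exceed those of another by a factor of at most $1+\eps$. We build such a garbling from a first-order condition and the weak law of large numbers.
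\end{abstract}

\section{Introduction}

\subsection{Motivation and Overview}

Models of information acquisition need a cost function over experiments, and it is natural to ask that a decision maker (DM) pay less for balanced information than for extreme information. \citet{bordoli2025} express this idea through four axioms. Their main theorem says that the axioms characterize the {\it Max-R\'enyi} costs
\[
C(\mu)=\max_{m\in M}\int D_{\alpha,\beta}(\mu)\,dm(\alpha,\beta),
\]
where $D_{\alpha,\beta}$ ranges over multi-state R\'enyi divergences with nonnegative exponents and weighted Kullback--Leibler (KL) divergences.

The difficult step is to show that an experiment $\mu$ with larger divergences than $\nu$ costs at least as much. The original proof obtains this from the theorem of \citet{farooq2024}, which gives conditions for $n$ draws from $\mu$ to Blackwell dominate $n$ draws from $\nu$. That theorem concerns finite signal spaces, and its conditions involve further divergences, with negative or infinite exponents. The proof must therefore approximate general experiments by finite ones, uniformly over the larger family of divergences. Mixture convexity enters at the end, to remove the extra divergences.

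This paper uses mixture convexity at the start, which leaves a much easier comparison to prove. Let DM take $n$ draws from $\mu$ with probability $1-\eps$, and otherwise take $kn$ draws from a fixed ``backup'' experiment $\xi$. Proposition~\ref{prop:backup} shows that for large $n$ this lottery Blackwell dominates $n$ draws from $\nu$, with $k$ independent of $\eps$. The axioms then give
\[
C(\nu)\le(1-\eps)C(\mu)+\eps k\,C(\xi),
\]
and $C(\nu)\le C(\mu)$ follows as $\eps\to0$.

The lottery helps because the draws from $\mu$ no longer have to reproduce the target distributions exactly. They only have to avoid overshooting them by more than a factor $1+\eps$, and the backup supplies the missing probability. Such a one-sided bound follows from an elementary change of measure.

One application of the Hahn--Banach theorem then gives the representation. The proof uses no large-sample dominance theorem, no divergences other than those in the statement, and no approximation by finite experiments. Beyond calculus, its inputs are H\"older's inequality, the weak law of large numbers, and the Hahn--Banach, Riesz, and Banach--Alaoglu theorems.

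\subsection{Related Literature}

Theorem~\ref{thm:main} is due to \citet{bordoli2025}, who build on \citet{pomatto2023}. We keep their plan of first proving monotonicity in the divergences and then applying duality. That plan goes back to \citet{mu2021}, who characterize large-sample dominance and additive divergences for two states by means of large-deviation estimates. Our duality step condenses the one in these papers. In particular, we take from \citet{bordoli2025} the extension of the cost by an infimum over majorants, and the device of adding one informative experiment to many copies of another to make inequalities strict. Our contribution is Proposition~\ref{prop:backup} and its direct proof.

With more than two states, the arguments we know of all rest on the Vergleichsstellensatz of \citet{fritz2021}, a separation theorem for preordered semirings. \citet{farooq2024} apply it after classifying the monotone homomorphisms and derivations of the semiring of finite experiments. \citet{haapasalo2025}, \citet{haapasalo2026}, and \citet{balsubramani2026} derive integral representations of additive divergences from this machinery. \citet{haapasalo2026} also extends the large-sample theorem to standard Borel signal spaces. On such spaces, his result could replace the approximation step of the original proof, but the semiring theory would remain. The closest result to Proposition~\ref{prop:backup} is that of \citet{verhagen2024}. Again using the Vergleichsstellensatz, they show for finite experiments that only nonnegative exponents matter when the supports of the dominating experiment are pairwise non-nested. Our backup has a similar effect within the class of bounded experiments.

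The tools in our construction are familiar from other settings. Exponential tilting is classical in hypothesis testing \citep{chernoff1952,hoeffding1965}. Garblings that run a test and then draw from a prepared distribution are used for two states by, among others, \citet{buscemi2019}. Relaxing the equalities of a garbling to inequalities is the idea behind relative submajorization \citep{renes2016}. Lemma~\ref{lem:backup} is a quantitative form of the known fact that enough copies of an experiment that separates all states dominate any given bounded experiment \citep{farooq2024,haapasalo2026}, and the inversion formula in its proof appears in the latter paper.

\section{Setting}\label{sec:setting}

The state space $\Theta$ is finite, with at least two elements. Write $\Delta\subseteq\R^\Theta$ for the probability simplex, $e_i$ for its vertices, and $\alpha_{\max}$ for the largest coordinate of $\alpha\in\Delta$. Inequalities between measures are understood event by event.

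An \term{experiment} $\mu=(S,(\mu_i)_{i\in\Theta})$ is a measurable space of signals with one probability measure for each state. It is \term{bounded} if, for some $L<\infty$, we have $\mu_i\le L\mu_j$ for all $i,j$. This is the same as having bounded log likelihood ratios. An \term{information cost function} is a map $C:\calE\to\R_+$ on the class $\calE$ of bounded experiments.

Given $\mu\in\calE$, let $\bar\mu$ be the average of the $\mu_i$, and choose densities $f_i=d\mu_i/d\bar\mu$ with values in $[1/L,L]$. Set
\[
h_\mu(\alpha):=-\log\int\prod_{i\in\Theta}f_i^{\alpha_i}\,d\bar\mu .
\]
For $\alpha\in\Delta$ the integral is the Hellinger transform of $\mu$, and any other dominating measure gives the same value \citep[see][]{torgersen1991}. The \term{divergences} of $\mu$ are indexed by $(\alpha,\beta)\in\Delta\times\Delta$:
\[
D_{\alpha,\beta}(\mu):=
\begin{cases}
h_\mu(\alpha)/(1-\alpha_{\max}) & \text{if $\alpha$ is not a vertex},\\[2pt]
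\sum_{j\ne i}\beta_j\,\KL(\mu_i\|\mu_j) & \text{if }\alpha=e_i,
\end{cases}
\]
where $\KL(\mu_i\|\mu_j):=\int\log(d\mu_i/d\mu_j)\,d\mu_i$.

\section{Main Results}

\subsection{Main Axioms}

Take experiments $\mu$ and $\nu$ with signal spaces $S$ and $T$. We say that $\mu$ \term{Blackwell dominates} $\nu$, or that $\nu$ is a \term{garbling} of $\mu$, if one Markov kernel from $S$ to $T$ carries $\mu_i$ to $\nu_i$ for every $i$. The \term{mixture} $p\mu+(1-p)\nu$ has distributions $p\mu_i+(1-p)\nu_i$ on the disjoint union of $S$ and $T$, so DM sees which experiment was run. The \term{bundle} $\mu\otimes\nu$ has distributions $\mu_i\times\nu_i$ on $S\times T$, and $\mu^{\otimes n}$ is the bundle of $n$ copies of $\mu$.

The axioms of \citet{bordoli2025} require the following for all $\mu,\nu\in\calE$, $p\in(0,1)$, and integers $n\ge1$.
\begin{itemize}
\item \term{Blackwell monotonicity}: $C(\mu)\ge C(\nu)$ if $\nu$ is a garbling of $\mu$.
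\item \term{Mixture convexity}: $C(p\mu+(1-p)\nu)\le pC(\mu)+(1-p)C(\nu)$.
\item \term{Sub-additivity}: $C(\mu\otimes\nu)\le C(\mu)+C(\nu)$.
\item \term{Identity additivity}: $C(\mu^{\otimes n})=nC(\mu)$.
\end{itemize}
A function on $\calE$ is \term{additive} if it satisfies sub-additivity with equality.

\subsection{General Representation}

Let $\calM$ be the set of finite nonnegative Borel measures on $\Delta\times\Delta$, with the topology of weak convergence. The result to be proved is Theorem 1 of \citet{bordoli2025}.

\begin{theorem}[Bordoli and Iijima]\label{thm:main}
A cost function $C$ satisfies the four axioms if and only if, for some compact $M\subseteq\calM$,
\begin{equation}\label{eq:rep}
C(\mu)=\max_{m\in M}\int D_{\alpha,\beta}(\mu)\,dm(\alpha,\beta)\qquad\text{for all }\mu\in\calE .
\end{equation}
\end{theorem}

The measures we construct are supported on the compact set $P:=\bigcup_{i}P_i$, where
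\[
P_i:=\{(\alpha,\beta)\in\Delta\times\Delta:\ \alpha_i=\alpha_{\max},\ \beta_i=0,\ \alpha=\alpha_ie_i+(1-\alpha_i)\beta\}.
\]
Every $\alpha\in\Delta$ is the first component of some point of $P$. The second component records the direction of $\alpha$ from a nearest vertex, which makes the divergences continuous on $P$. We write $D(\mu)$ for the function $(\alpha,\beta)\mapsto D_{\alpha,\beta}(\mu)$ on $P$. For functions on $P$, the relation $x>y$ means strict inequality at every point.

\subsection{Dominance with a Backup}

The \term{backup experiment} $\xi$ has signal space $\Theta$. With probability $63/64$ its signal is the true state. With probability $1/64$ the signal is noise, drawn uniformly from $\Theta$. This experiment is bounded. The next result is the core of the proof.

\begin{proposition}\label{prop:backup}
Let $\mu,\nu\in\calE$ satisfy $D(\mu)>D(\nu)$. There is an integer $k\ge 1$, depending only on $\nu$, such that for every $\eps\in(0,1)$ and all sufficiently large $n$,
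\[
(1-\eps)\,\mu^{\otimes n}+\eps\,\xi^{\otimes kn}\quad\text{Blackwell dominates}\quad\nu^{\otimes n}.
\]
\end{proposition}

The garbling is constructed in Appendix~\ref{app:prop}. When DM observes $\mu^{\otimes n}$, she uses the log likelihoods to select one of finitely many $\alpha\in\Delta$. She then outputs a typical sample from the geometric average of the $\nu_i$ with weights $\alpha$. In state $i$, any $\alpha\ne e_i$ is selected so rarely that its contribution is a negligible fraction of $\nu_i^{\otimes n}$. The remaining gap to the target has likelihood ratios that are at most exponential in $n$, so a number of backup draws linear in $n$ can fill it. Appendix~\ref{app:thm} deduces Theorem~\ref{thm:main}.

\section{Discussions}

Proposition~\ref{prop:backup} is false without the backup. Take $\mu=\xi$ and $\nu=\frac13\xi^{\otimes2}+\frac23\phi$, where $\phi$ is uninformative. Lemma~\ref{lem:basic} gives $D(\nu)\le\frac23D(\mu)<D(\mu)$. If $L>1$ is the largest likelihood ratio of $\xi$, then the largest likelihood ratios of $\mu^{\otimes n}$ and $\nu^{\otimes n}$ are $L^n$ and $L^{2n}$. Garbling cannot raise this ratio, so $\mu^{\otimes n}$ never dominates $\nu^{\otimes n}$. This is why a proof through exact large-sample dominance needs divergences that do not appear in \eqref{eq:rep}.

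Mixture convexity is used once, to make the backup cheap. Accordingly, we do not reprove the theorem of \citet{farooq2024}, nor the auxiliary representation without mixture convexity in Appendix B of \citet{bordoli2025}. Neither is needed for Theorem~\ref{thm:main}.

\appendix

\section{Preliminaries}

For $\mu\in\calE$ and $\alpha\in\Delta$, define the \term{tilted} probability measure $\mu_\alpha$ by
\begin{equation}\label{eq:tilt}
d\mu_\alpha:=\exp\big(h_\mu(\alpha)+\alpha\cdot\log f\big)\,d\bar\mu,
\qquad \log f:=(\log f_i)_{i\in\Theta}.
\end{equation}
Note that $h_\mu(e_i)=0$ and $\mu_{e_i}=\mu_i$. Since $\log f$ is bounded, $h_\mu$ is smooth on $\R^\Theta$, and $\nabla h_\mu(\alpha)=-\int\log f\,d\mu_\alpha$. Integrating $\log(d\mu_\alpha/d\mu_i)=h_\mu(\alpha)-(e_i-\alpha)\cdot\log f$ against $\mu_\alpha$ gives
\begin{equation}\label{eq:tangent}
\KL(\mu_\alpha\|\mu_i)=h_\mu(\alpha)+\nabla h_\mu(\alpha)\cdot(e_i-\alpha).
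\end{equation}

The following facts are standard. We include the proof for completeness.

\begin{lemma}\label{lem:basic}\
\begin{enumerate}
\item Each $D_{\alpha,\beta}$ is nonnegative, additive, mixture convex, and Blackwell monotone.
\item For $\mu\in\calE$, the map $(\alpha,\beta)\mapsto D_{\alpha,\beta}(\mu)$ is continuous on $P$, and is bounded and Borel on $\Delta\times\Delta$.
\item $D(\xi)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf First part:} Fix $\alpha\in\Delta$. The Hellinger transform is multiplicative over bundles and affine over mixtures, so $\mu\mapsto h_\mu(\alpha)$ is additive and mixture convex. Suppose a kernel $\psi$ garbles $\mu$ into $\nu$. Draw $s\sim\bar\mu$ and then $t\sim\psi_s$. Then $t\sim\bar\nu$ and $(d\nu_i/d\bar\nu)(t)=\mathbb E[f_i(s)\mid t]$. The conditional H\"older inequality gives
\[
\mathbb E\Big[\prod_i f_i(s)^{\alpha_i}\,\Big|\,t\Big]\le\prod_i\mathbb E[f_i(s)\mid t]^{\alpha_i},
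\]
and hence $h_\mu(\alpha)\ge h_\nu(\alpha)$. Taking $\nu$ uninformative shows $h_\mu(\alpha)\ge0$. All four properties pass to nonnegative linear combinations and to limits. This covers every $D_{\alpha,\beta}$, because \eqref{eq:tangent} gives $\KL(\mu_i\|\mu_j)=\lim_{u\downarrow0}h_\mu(e_i+u(e_j-e_i))/u$.

\medskip\noindent{\bf Second part:} On $P_i$ we have $\alpha-e_i=(1-\alpha_{\max})(\beta-e_i)$, and so
\[
D_{\alpha,\beta}(\mu)=\int_0^1\nabla h_\mu\big(e_i+u(\alpha-e_i)\big)\cdot(\beta-e_i)\,du .
\]
This follows from the fundamental theorem of calculus if $\alpha\ne e_i$, and from \eqref{eq:tangent} if $\alpha=e_i$. Thus $D(\mu)$ is continuous on each of the finitely many closed sets $P_i$, and hence on $P$. On the part of $\Delta\times\Delta$ where $\alpha$ is not a vertex, the map is continuous and takes only values attained on $P$. On each $\{e_i\}\times\Delta$ it is linear in $\beta$. So it is bounded and Borel.

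\medskip\noindent{\bf Third part:} The $\xi_i$ are distinct, so $\KL(\xi_i\|\xi_j)>0$ for $j\ne i$. This settles the points of $P$ with $\alpha=e_i$, since $\beta_i=0$ there. For other $\alpha$, averaging \eqref{eq:tangent} gives $h_\xi(\alpha)=\sum_i\alpha_i\KL(\xi_\alpha\|\xi_i)$. This is positive because $\xi_\alpha$ equals at most one $\xi_i$.
\end{proof}

\section{Proofs of Main Results}

\subsection{Proof of Proposition~\ref{prop:backup}}\label{app:prop}

We prove one lemma for each branch of the mixture. Let $S$ and $T$ be the signal spaces of $\mu$ and $\nu$.

\begin{lemma}\label{lem:onesided}
Suppose $D(\mu)>D(\nu)$ and $\eps>0$. For all sufficiently large $n$, there is a garbling $\sigma$ of $\mu^{\otimes n}$, with signal space $T^n$, such that $\sigma_i\le(1+\eps)\nu_i^{\otimes n}$ for every $i$.
\end{lemma}

\begin{proof}
{\bf Step 1: Choosing finitely many tilts.}
By continuity on the compact set $P$, we have $D(\mu)\ge D(\nu)+2\delta$ for some $\delta>0$. For $\alpha\in\Delta$ the Euclidean norm satisfies $1-\|\alpha\|^2\le1-\alpha_{\max}^2\le2(1-\alpha_{\max})$. Hence
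\[
g(\alpha):=h_\nu(\alpha)+\delta(1-\|\alpha\|^2)\le h_\mu(\alpha)\qquad\text{for all }\alpha\in\Delta .
\]
Applying \eqref{eq:tangent} to $\nu$ and differentiating the quadratic term,
\[
g(\alpha)+\nabla g(\alpha)\cdot(e_i-\alpha)=\KL(\nu_\alpha\|\nu_i)+\delta\|e_i-\alpha\|^2 .
\]
Given $z\in\R^\Theta$, let $\alpha$ maximize $\alpha\cdot z+g(\alpha)$ over $\Delta$. Moving toward $e_i$ is feasible, so $(z+\nabla g(\alpha))\cdot(e_i-\alpha)\le0$. Together with the last two displays, this yields
\[
(e_i-\alpha)\cdot z-h_\mu(\alpha)\le-\KL(\nu_\alpha\|\nu_i)-\delta\|e_i-\alpha\|^2\qquad\text{for all }i .
\]
Thus for every $z$ there are $\alpha\in\Delta$ and $\tau>0$ such that
\begin{equation}\label{eq:cover}
(e_i-\alpha)\cdot z-h_\mu(\alpha)<-\KL(\nu_\alpha\|\nu_i)-2\tau\qquad\text{for all $i$ with $e_i\ne\alpha$}.
\end{equation}
For fixed $(\alpha,\tau)$, the set of $z$ satisfying \eqref{eq:cover} is open. Let $f_i$ be the densities of $\mu$, and let $Z$ be a compact cube that contains the range of $\log f$. Take a finite subcover of $Z$, and the smallest $\tau$ that occurs in it. We obtain a finite set $F\subseteq\Delta$ and a single $\tau>0$ such that each $z\in Z$ satisfies \eqref{eq:cover} for some $\alpha\in F$. Add the vertices to $F$. Neither $F$ nor $\tau$ depends on $n$.

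\medskip\noindent{\bf Step 2: Classifying the sample.}
For $s\in S^n$, let $z(s):=\frac1n\sum_{\ell=1}^n\log f(s_\ell)\in Z$. Order $F$, and put $s$ in the set $B_\alpha$ for the first $\alpha\in F$ with which $z(s)$ satisfies \eqref{eq:cover}. The sets $B_\alpha$, some possibly empty, form a measurable partition of $S^n$. By \eqref{eq:tilt}, the left side of \eqref{eq:cover} at $z(s)$ equals $\frac1n\log(d\mu_i^{\otimes n}/d\mu_\alpha^{\otimes n})(s)$. Integrating this density over $B_\alpha$ against the probability measure $\mu_\alpha^{\otimes n}$ gives
\begin{equation}\label{eq:rare}
\mu_i^{\otimes n}(B_\alpha)\le e^{-n(\KL(\nu_\alpha\|\nu_i)+2\tau)}\qquad\text{whenever }\alpha\ne e_i .
\end{equation}

\medskip\noindent{\bf Step 3: Generating the output.}
For $\alpha\in F$, define the typical set
\[
E_\alpha:=\Big\{t\in T^n:\ \frac1n\sum_{\ell=1}^n\log\frac{d\nu_\alpha}{d\nu_i}(t_\ell)\le\KL(\nu_\alpha\|\nu_i)+\tau\ \text{ for all }i\Big\}.
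\]
By the weak law of large numbers, $c_n:=\min_{\alpha\in F}\nu_\alpha^{\otimes n}(E_\alpha)\to1$. For large $n$, let $Q_\alpha$ be $\nu_\alpha^{\otimes n}$ conditioned on $E_\alpha$. For all $i$ and all $\alpha\in F$,
\begin{equation}\label{eq:output}
c_nQ_\alpha\le e^{n(\KL(\nu_\alpha\|\nu_i)+\tau)}\,\nu_i^{\otimes n}
\qquad\text{and}\qquad
c_nQ_{e_i}\le\nu_i^{\otimes n}.
\end{equation}
The first bound comes from the definition of $E_\alpha$, and the second from $\nu_{e_i}=\nu_i$. Garble $\mu^{\otimes n}$ by drawing from $Q_\alpha$ when $s\in B_\alpha$. By \eqref{eq:rare} and \eqref{eq:output}, the output in state $i$ has distribution
\[
\sigma_i=\sum_{\alpha\in F}\mu_i^{\otimes n}(B_\alpha)\,Q_\alpha\le\frac{1+|F|e^{-n\tau}}{c_n}\,\nu_i^{\otimes n}.
\]
The factor on the right tends to $1$.
\end{proof}

\begin{lemma}\label{lem:backup}
Let $n\ge1$. If an experiment $\rho$ satisfies $\rho_i\le2^n\rho_j$ for all $i,j$, then $\rho$ is a garbling of $\xi^{\otimes n}$.
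\end{lemma}

\begin{proof}
Report the most frequent of the $n$ signals, breaking ties uniformly. The report is wrong only if at least $n/2$ of the signals are noise, which has probability at most $2^n\,64^{-n/2}=4^{-n}$. By symmetry, all wrong reports are equally likely, with a probability $\eta/|\Theta|$ that does not depend on the state. Here $\eta(1-1/|\Theta|)\le4^{-n}$, so $\eta\le2\cdot4^{-n}\le2^{-n}$. In distribution, then, the report is the true state with probability $1-\eta$ and is uniform with probability $\eta$.

After report $j$, draw from $(\rho_j-\eta\bar\rho)/(1-\eta)$. This is a probability measure because $\bar\rho\le2^n\rho_j$. The average of these measures over $j$ is $\bar\rho$. So the output in state $i$ has distribution $(\rho_i-\eta\bar\rho)+\eta\bar\rho=\rho_i$.
\end{proof}

We now complete the proof of Proposition~\ref{prop:backup}. Choose an integer $k\ge1$ with $\nu_i\le2^{k-1}\nu_j$ for all $i,j$. Given $\eps\in(0,1)$, let $n$ be so large that $2^n\ge\eps^{-2}$ and Lemma~\ref{lem:onesided} provides a garbling $\sigma$. Define $\rho_i$ by the following identity between measures on $T^n$:
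\begin{equation}\label{eq:fill}
(1-\eps)\sigma_i+\eps\rho_i=\nu_i^{\otimes n}.
\end{equation}
Then $\rho_i$ has total mass one. Since $0\le(1-\eps)\sigma_i\le(1-\eps^2)\nu_i^{\otimes n}$, we have
\[
\eps\,\nu_i^{\otimes n}\le\rho_i\le\eps^{-1}\nu_i^{\otimes n}.
\]
So $\rho$ is an experiment with $\rho_i\le\eps^{-2}2^{(k-1)n}\rho_j\le2^{kn}\rho_j$. By Lemma~\ref{lem:backup}, it is a garbling of $\xi^{\otimes kn}$. Garble the first branch of $(1-\eps)\mu^{\otimes n}+\eps\xi^{\otimes kn}$ into $\sigma$ and the second into $\rho$, and forget which branch occurred. By \eqref{eq:fill}, the result is $\nu^{\otimes n}$.
\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:thm}

For the ``if'' direction, Lemma~\ref{lem:basic} shows that each map $\mu\mapsto\int D_{\alpha,\beta}(\mu)\,dm$ is well defined, additive, mixture convex, and Blackwell monotone. It thus satisfies the four axioms, and each axiom is preserved by pointwise maxima.

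For the ``only if'' direction, let $C$ satisfy the axioms.

\medskip\noindent{\bf Step 1: Monotonicity in the divergences.}
Suppose $D(\mu)>D(\nu)$, and take $k$ from Proposition~\ref{prop:backup}. For each $\eps\in(0,1)$ and large $n$, Blackwell monotonicity, mixture convexity, and identity additivity give
\[
nC(\nu)\le C\big((1-\eps)\mu^{\otimes n}+\eps\xi^{\otimes kn}\big)\le(1-\eps)\,nC(\mu)+\eps\,knC(\xi).
\]
Dividing by $n$ and letting $\eps\to0$ shows that
\begin{equation}\label{eq:mono}
D(\mu)>D(\nu)\ \Longrightarrow\ C(\mu)\ge C(\nu).
\end{equation}

\medskip\noindent{\bf Step 2: A sublinear extension.}
Let $X$ be the space of continuous real functions on $P$. It contains every $D(\mu)$. For $x\in X$, set
\[
G(x):=\inf\{\,rC(\mu):\ r>0,\ \mu\in\calE,\ rD(\mu)>x\,\}\ \ge 0 .
\]
Since $\min_PD(\xi)>0$, taking $\mu=\xi$ shows that $G$ is finite and that $G(x)=0$ for $x\le0$. By its definition, $G$ is positively homogeneous. Because $D(\mu)\ge0$, raising $r$ preserves the constraint, so the infimum is unchanged if $r$ is restricted to rationals. Below, $a,a',b$ are positive integers.

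The functional $G$ is sub-additive. Indeed, if $\frac abD(\mu)>x$ and $\frac{a'}bD(\mu')>x'$, then $\frac1bD(\mu^{\otimes a}\otimes\mu'^{\otimes a'})>x+x'$, and therefore
\[
G(x+x')\le\tfrac1b\,C(\mu^{\otimes a}\otimes\mu'^{\otimes a'})\le\tfrac ab\,C(\mu)+\tfrac{a'}b\,C(\mu').
\]

Moreover, $G(D(\nu))=C(\nu)$ for every $\nu\in\calE$. If $\frac abD(\mu)>D(\nu)$, then \eqref{eq:mono} applied to $\mu^{\otimes a}$ and $\nu^{\otimes b}$ gives $\frac abC(\mu)\ge C(\nu)$. Hence $G(D(\nu))\ge C(\nu)$. Conversely, $\frac1bD(\nu^{\otimes b}\otimes\xi)>D(\nu)$, so $G(D(\nu))\le C(\nu)+C(\xi)/b$ for every $b$.

\medskip\noindent{\bf Step 3: Duality.}
Let $M$ be the set of linear functionals $m$ on $X$ with $m\le G$. Since $G$ is sublinear, the Hahn--Banach theorem gives $G(x)=\max_{m\in M}m(x)$ for every $x\in X$. Each $m\in M$ is positive, because $x\ge0$ implies $m(-x)\le G(-x)=0$. By the Riesz representation theorem, $m$ is integration against a nonnegative Borel measure on $P$, whose mass is $m(1)\le G(1)$. So $M$ is bounded. It is weak$^*$ closed by definition, and hence compact by the Banach--Alaoglu theorem.

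Extending measures by zero from $P$ to $\Delta\times\Delta$ is continuous for weak convergence, so $M$ is a compact subset of $\calM$. For every $\mu\in\calE$,
\[
C(\mu)=G(D(\mu))=\max_{m\in M}\int D_{\alpha,\beta}(\mu)\,dm(\alpha,\beta),
\]
which is \eqref{eq:rep}.
\hfill$\square$

\end{document}
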